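\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,tmargin=40mm,bmargin=35mm,hmargin=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{eucal}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{uthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\RHom}{\mathbb{R}\mathsf{Hom}}
\DeclareMathOperator{\Fun}{\mathsf{Fun}}
\DeclareMathOperator{\fib}{\mathsf{fib}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\newcommand{\RG}{\mathbb{R}\Gamma}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
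\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\QC}{\mathsf{QCoh}}
\newcommand{\Dmod}{\mathsf{Dmod}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\oblv}{\mathsf{oblv}}
\newcommand{\Av}{\mathsf{Av}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\fwt}{\mathsf{fwt}}
\newcommand{\toeq}{\xrightarrow{\sim}}
\newcommand{\newterm}[1]{\textbf{#1}}

\title[Invariants of compactly generated categories]{Invariants of compactly generated categories under algebraic group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

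\begin{document}

\begin{abstract}
We show that every affine algebraic group of positive dimension, over any field, acts on a compactly generated dg category whose invariants are non-zero but contain no non-zero compact object. Finite group schemes are therefore the only affine groups whose invariants always preserve compact generation. In characteristic zero the same holds for strong actions. If the group contains a non-trivial torus, the category acted upon can be chosen to be the derived category of a proper dg algebra.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Over a scheme, the existence of enough compact objects is a local question. This principle goes back to Thomason and Trobaugh \cite{TT}, and Bondal and Van den Bergh \cite{BvB} used it to generate the derived category of any quasi-compact and quasi-separated scheme. Toën \cite[Theorem~0.2]{To} then showed that it applies to arbitrary quasi-coherent sheaves of dg categories on such a scheme: if there is a compact generator over an fppf cover, then there is a global one. Versions in derived geometry are due to Antieau and Gepner \cite{AG} and to Lurie \cite[\S10.3]{SAG}. For algebraic stacks, Hall and Rydh \cite{HR17} proved descent along separated quasi-finite flat covers.

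The simplest cover outside the scope of these results is $\Spec k\to BG$, for an affine group $G$ of positive dimension over a field $k$. A sheaf of categories on $BG$ is a category $\Tcal$ with an action of $G$, and its global sections are the invariants $\Tcal^G$. If $\Tcal^G$ is compactly generated, then so is $\Tcal$, for formal reasons. The descent problem is the converse:
\begin{center}
\emph{if $\Tcal$ is compactly generated, is $\Tcal^G$ compactly generated?}
\end{center}
This question belongs to the folklore of categorical representation theory, and we do not know who asked it first. In characteristic zero the answer is positive in the standard examples: the trivial action on vector spaces \cite[Theorem~A]{HR15}, quasi-coherent sheaves on quasi-projective schemes with a linear action \cite{BFN}, and ind-coherent sheaves and D-modules \cite{DG}. In general one works with the weaker property of dualizability instead, see \cite{Ga,Be,St}. The only counterexample known to us is that of Hall, Neeman and Rydh \cite[Theorem~1.1]{HNR}, which needs a copy of $\Ga$ in positive characteristic. To our knowledge, the question was undecided for every group of positive dimension in characteristic zero, and for $\Gm$ over any field. We answer it for all affine groups.

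\begin{uthm}[\ref{thm:main}, \ref{thm:strong}]
Let $G$ be an affine group scheme of finite type over a field $k$. The invariants of every compactly generated $G$-category are compactly generated if and only if $G$ is finite. If $\dim G>0$, there is a compactly generated $G$-category whose invariants are non-zero and have no non-zero compact object. In characteristic zero, both statements hold for strong actions as well.
\end{uthm}

The category we construct first has countably many generators. Since Toën's theorem concerns a single generator, it is natural to ask whether this matters. In Section~4 we show that it does not, as soon as a torus is available.

\begin{uthm}[\ref{thm:proper}]
Assume that $G_{\bar k}$ contains a copy of $\Gm$. Then there are a dg algebra $A$ with finite-dimensional total cohomology and an action of $G$ on $\D(A)$ such that $\D(A)^G$ is non-zero and has no non-zero compact object.
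\end{uthm}

Our method resembles the construction by Hrbek and Pavon \cite{HP} of Krause's recollement \cite{Kr} for a locally coherent Grothendieck category $\Gcal$. Their argument has two steps. First, since compact objects commute with directed homotopy colimits, a compact object of $\D(\Gcal)$ is bounded with finitely presented cohomology; this is seen by working down from the top degree \cite[Lemma~2.8, Proposition~2.10]{HP}. Second, the localizing subcategory generated by these objects in a larger category acquires an intrinsic description, through a left adjoint $Q_l$ \cite[Lemma~2.13]{HP}.

We use two similar steps to produce an obstruction. In Section~2 we work with \emph{chains}, which are certain sequences of objects on a projective compactification of $\GL_m$. We consider the localizing subcategory whose compact objects are the bounded chains with perfect components. A recollement shows that it contains \emph{all} bounded chains, and this intrinsic description forces it to be stable under $G$. On the other hand, the top component of a compact object is supported on a non-empty finite subset of $\GL_m$, and so it cannot be equivariant. The results proved in \cite{HP} on Grothendieck categories are not needed.

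Some ingredients are borrowed. Gluing categories by fibre products is familiar from the study of excision \cite{Ta}. The weight estimate in Lemma~\ref{lem:weights} is a special case of those used by Teleman \cite{Te}, and we include a proof. The first dualizable categories without compact objects appeared in Keller's counterexample to the telescope conjecture \cite{Ke}; see \cite{Fr} for a recent smooth category which is not compactly generated. What remains open in the case of a single generator is stated in Remark~\ref{rmk:open}.

\section{Preliminaries}

We fix a field $k$. In this section we collect the facts we need on compact objects and on group actions.

\subsection{Compact objects}

Unless stated otherwise, a \newterm{category} is a presentable stable $k$-linear $\infty$-category, or equivalently a presentable dg category. We write $\Vect=\D(k)$, and $\QC(Y)$ for the quasi-coherent derived category of a scheme or stack $Y$. All functors between such categories are derived. A functor is \newterm{continuous} if it preserves colimits, and \newterm{conservative} if it sends non-zero objects to non-zero objects. A limit of categories along continuous functors is computed on the underlying $\infty$-categories, and colimits in it are computed componentwise.

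An object $X$ of $\Tcal$ is \newterm{compact} if $\RHom(X,-)$ preserves coproducts, or equivalently directed colimits \cite[Proposition~1.4.4.1]{HA}. The compact objects form a thick subcategory $\Tcal^c$. A set $\Scal\subseteq\Tcal^c$ generates $\Tcal$ as a localizing subcategory if and only if its right orthogonal is zero. In that case $\Tcal$ is \newterm{compactly generated}. Every object is then a directed colimit of objects of the thick closure of $\Scal$, so a compact object is a retract of one of them. Hence $\Tcal^c$ is the thick closure of $\Scal$, see \cite{Ne}.

\begin{lemma}\label{lem:adjoint}
Let $L\colon\Tcal\to\Tcal'$ have a continuous right adjoint $R$. Then $L$ preserves compact objects. If moreover $R$ is conservative, then $L$ sends a set of compact generators to a set of compact generators.
\end{lemma}

\begin{proof}
Both claims follow from the isomorphism $\RHom(LX,-)\cong\RHom(X,R(-))$.
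\end{proof}

\subsection{Weak actions}\label{sec:weak}

Let $G$ be an affine group scheme of finite type over $k$; see \cite{Ga,Be} for the following formalism. The category $\QC(G)$ is monoidal under convolution $\star$, and the unit is the skyscraper sheaf $\delta$ at the identity. A \newterm{$G$-category}, or category with a (weak) action of $G$, is a module category over $\QC(G)$. A \newterm{$G$-functor} is a continuous module functor. These form categories $\Fun_G(\Mcal,\Tcal)$. Limits of $G$-categories are computed on the underlying categories. A localizing subcategory which is generated by a set and stable under $M\star-$ for all $M\in\QC(G)$ is again a $G$-category.

If $Y$ is a separated $G$-scheme of finite type, then $\QC(Y)$ is a $G$-category. By base change and the projection formula, the following are $G$-functors: pullback and pushforward along equivariant morphisms, and tensoring with an equivariant vector bundle. The adjunction between pullback and pushforward is an adjunction of $G$-functors. For $Y=\Spec k$ we obtain the trivial $G$-category $\Vect$.

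The category of \newterm{invariants} of $\Tcal$ is $\Tcal^G=\Fun_G(\Vect,\Tcal)$. Its formation commutes with limits, and by descent $\QC(Y)^G=\QC([Y/G])$.

A $G$-functor $F\colon\Mcal\to\Mcal'$ induces a continuous functor
\[F^\vee\colon\Fun_G(\Mcal',\Tcal)\to\Fun_G(\Mcal,\Tcal)\]
by precomposition. It is conservative if the image of $F$ generates $\Mcal'$. An adjunction $F\dashv R$ of $G$-functors induces an adjunction $R^\vee\dashv F^\vee$.

Let $p\colon G\to\Spec k$ be the structure map. Under the identification $\Fun_G(\QC(G),\Tcal)=\Tcal$, the \newterm{forgetful functor} is $\oblv=(p_*)^\vee\colon\Tcal^G\to\Tcal$.

\begin{lemma}\label{lem:oblv}
Let $\Tcal$ be a $G$-category.
\begin{enumerate}[label=(\roman*)]
\item The functor $\oblv$ is conservative and preserves compact objects.
\item If $\Tcal\neq0$, then $\Tcal^G\neq0$. If $\Tcal^G$ is compactly generated, then so is $\Tcal$.
\item If $G$ is finite and $\Tcal$ is compactly generated, then $\Tcal^G$ is compactly generated.
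\end{enumerate}
\end{lemma}

\begin{proof}
Since $p_*\delta=k$ generates $\Vect$, the functor $\oblv$ is conservative. The adjunction $p^*\dashv p_*$ provides it with the continuous right adjoint $\Av=(p^*)^\vee$. Lemma~\ref{lem:adjoint} now gives (i).

We have $\oblv(\Av X)=\Ocal_G\star X$. As $G$ is affine, $\Ocal_G$ generates $\QC(G)$, so $\Ocal_G\star X=0$ implies $X=\delta\star X=0$. Hence $\Av$ is conservative, and (ii) follows using Lemma~\ref{lem:adjoint}.

If $G$ is finite, then $p_*$ has the right adjoint $p^!$, given by tensoring with the equivariant sheaf dual to $\Ocal_G$. This is an adjunction of $G$-functors, by base change for the finite flat morphism $p$. So $\oblv$ has a left adjoint, to which Lemma~\ref{lem:adjoint} applies.
\end{proof}

\subsection{Strong actions}\label{sec:strong}

Assume that $k$ has characteristic zero, and let $\Dmod(G)$ be the category of right D-modules on $G$, with convolution. A \newterm{strong $G$-category} is a module category $\Tcal$ over $\Dmod(G)$. Its \newterm{strong invariants} are $\Fun_{\Dmod(G)}(\Vect,\Tcal)$, where $\Dmod(G)$ acts on $\Vect$ through de Rham cohomology.

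We use the following standard facts, see \cite[\S2]{Be} and \cite{DG}. The induction functor $\ind\colon\QC(G)\to\Dmod(G)$ is monoidal, and restriction along it sends the trivial strong $G$-category to the trivial $G$-category. Its right adjoint, which forgets the D-module structure, is continuous and conservative. Both functors commute with translations, so they form an adjunction of $G$-functors. If $G$ is finite, then $\ind$ is an equivalence.

\section{A compactly generated category of chains}

The goal of this section is to construct the $G$-category used in the main theorem and to determine its compact objects.

\subsection{Two functors on a projective space}

We work in the following situation.

\begin{setting}\label{setting}
Let $G$ be an affine group scheme of finite type over $k$ with $\dim G>0$. We fix:
\begin{enumerate}[label=(S\arabic*)]
\item a closed embedding $G\subseteq\GL_m$, and we put $d=m^2$;
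\item the projective space $Y\cong\Pbb^d$ of lines in $\mathsf{Mat}_m\oplus k$, where $G$ acts on $\mathsf{Mat}_m$ by left multiplication and on $k$ trivially;
\item the $G$-stable hypersurface $i\colon Z\hookrightarrow Y$ defined by $x\cdot\det=0$, where $x$ is the coordinate on the summand $k$;
\item a non-zero finite-dimensional representation $W$ of $G$.
\end{enumerate}
\end{setting}

The complement $Y\setminus Z$ is $\GL_m$, on which $G$ acts freely. Let $\Ocal_e$ be the skyscraper sheaf at the identity $e\in\GL_m$; it is a perfect complex on $Y$. The choice of $W$ plays no role before Section~4.

Put $\Bcal=\QC(Y)$. The line bundles $\Ocal(j)$ are equivariant, so we have $G$-functors $\gamma,\partial_0,\partial\colon\Bcal\to\Vect$ given by
\[
\gamma E=\RG(Y,E),\qquad
\partial_0E=\bigoplus_{j=0}^d\RG\bigl(Z,i^*E(-j)\bigr),\qquad
\partial E=W\otimes\partial_0E.
\]
Since $Y$ and $Z$ are proper, they send perfect complexes to complexes with finite-dimensional total cohomology. For $V\in\Vect$ we have natural isomorphisms
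\begin{equation}\label{eq:sections}
\gamma(V\otimes\Ocal)\cong V,\qquad
\gamma(V\otimes\Ocal_e)\cong V,\qquad
\partial(V\otimes\Ocal_e)=0.
\end{equation}
Thus $\gamma$ has two sections. The first is equivariant and left adjoint to $\gamma$. The second is not equivariant, but it is killed by $\partial$.

Recall from \cite{Bei} that any $d+1$ consecutive line bundles $\Ocal(j)$ generate $\Bcal$.

\begin{lemma}\label{lem:kernel}
The kernel $\Ncal$ of $\gamma$ is the localizing subcategory of $\Bcal$ generated by $\Ocal(-1),\dots,\Ocal(-d)$.
\end{lemma}

\begin{proof}
The category $\Ncal$ is localizing, and it contains these line bundles, which are compact. An object of $\Ncal$ which is right orthogonal to them is also right orthogonal to $\Ocal$, and so it is zero.
\end{proof}

\begin{lemma}\label{lem:support}
Let $E\in\Bcal^G$ have perfect underlying complex. If $\partial E=0$, then $E=0$.
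\end{lemma}

\begin{proof}
The hypothesis says that $i_*i^*E$ is right orthogonal to $\Ocal,\dots,\Ocal(d)$, so $i^*E=0$. Since $E$ is perfect, its support is closed in $Y$ and disjoint from $Z$. It is then both projective and affine, hence finite. Its set of $\bar k$-points is stable under the infinite group $G(\bar k)$, which acts freely on $\GL_m(\bar k)$. Therefore the support is empty.
\end{proof}

\subsection{Chains and their recollement}

\begin{dfn}
A \newterm{chain} is a sequence $E=(E_n)_{n\in\Zbb}$ of objects of $\Bcal$, together with isomorphisms
\[\varphi_n\colon\partial E_n\toeq\gamma E_{n+1}.\]
More precisely, the $G$-category $\Acal$ of chains is the limit of the diagram of $G$-categories
\[
\cdots\xrightarrow{\ \partial\ }\Vect\xleftarrow{\ \gamma\ }\Bcal
\xrightarrow{\ \partial\ }\Vect\xleftarrow{\ \gamma\ }\Bcal
\xrightarrow{\ \partial\ }\cdots.
\]
For $b\in\Zbb$, we define in the same way the category $\Acal_{\leq b}$ of chains indexed by the integers $n\leq b$; no condition is imposed on $\partial E_b$. A chain is \newterm{bounded} if only finitely many $E_n$ are non-zero, and \newterm{perfect} if all $E_n$ are perfect.
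\end{dfn}

The component functors $E\mapsto E_n$ are $G$-functors. Morphisms of chains are computed by
\begin{equation}\label{eq:hom}
\RHom_\Acal(E,F)=\fib\Bigl(\prod_n\RHom(E_n,F_n)\longrightarrow
\prod_n\RHom(\partial E_n,\gamma F_{n+1})\Bigr).
\end{equation}

\begin{lemma}\label{lem:compact}
A bounded perfect chain is compact in $\Acal$.
\end{lemma}

\begin{proof}
If $E$ is bounded and perfect, then both products in \eqref{eq:hom} are finite, and all the objects $E_n$ and $\partial E_n$ are compact. The functors $F\mapsto F_n$ and $\gamma$ are continuous, and so $\RHom_\Acal(E,-)$ is continuous.
\end{proof}

We have $\Acal_{\leq b}=\Acal_{\leq b-1}\times_{\Vect}\Bcal$, and we write the objects of this category as pairs $(E,E_b)$. Let $Q\colon\Acal_{\leq b}\to\Acal_{\leq b-1}$ be the projection. Its kernel is the essential image of
\[\iota_b\colon\Ncal\to\Acal_{\leq b},\qquad N\mapsto(0,N).\]
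The functor $Q$ has a right adjoint because it is continuous. The next lemma shows that it fits in a recollement.

\begin{lemma}\label{lem:recollement}
The functor $Q$ has a fully faithful left adjoint, given by $Q_lE=(E,\partial E_{b-1}\otimes\Ocal)$. For every $E\in\Acal_{\leq b}$ there is a triangle
\[Q_lQE\longrightarrow E\longrightarrow\iota_bN\xrightarrow{\ +\ }\]
with $N\in\Ncal$.
\end{lemma}

\begin{proof}
Let $E\in\Acal_{\leq b-1}$ and put $V=\partial E_{b-1}$. By \eqref{eq:sections}, $Q_lE$ is an object of $\Acal_{\leq b}$, and $QQ_lE=E$. For $(F,F_b)\in\Acal_{\leq b}$ we have
\[
\RHom\bigl(Q_lE,(F,F_b)\bigr)=
\RHom(E,F)\times_{\RHom(V,\gamma F_b)}\RHom(V\otimes\Ocal,F_b).
\]
The map $\RHom(V\otimes\Ocal,F_b)\to\RHom(V,\gamma F_b)$ is an isomorphism, and so is the projection of the fibre product to $\RHom(E,F)$. This proves the first claim. The counit becomes invertible after applying $Q$, so its cone lies in the kernel of $Q$.
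\end{proof}

\subsection{The subcategory generated by bounded chains}

The second section in \eqref{eq:sections} allows us to bring any chain to an end. We define a continuous functor
\[
S_b\colon\Acal_{\leq b}\to\Acal,\qquad
S_bE=(\dots,E_{b-1},E_b,\ \partial E_b\otimes\Ocal_e,\ 0,0,\dots),
\]
where the new structure isomorphisms come from \eqref{eq:sections}. It is not a $G$-functor. If $\partial E_b=0$, then $S_bE$ is the extension of $E$ by zero.

\begin{dfn}\label{dfn:C}
For $1\leq j\leq d$ and $b\in\Zbb$, put
\[
C_{j,b}=S_b\,\iota_b\,\Ocal(-j)=
\bigl(\dots,0,\ \Ocal(-j),\ \partial(\Ocal(-j))\otimes\Ocal_e,\ 0,\dots\bigr).
\]
We denote by $\Ccal$ the localizing subcategory of $\Acal$ generated by the chains $C_{j,b}$.
\end{dfn}

This definition depends on the point $e$. The following description does not.

\begin{prop}\label{prop:bounded}
Every bounded chain belongs to $\Ccal$. Hence $\Ccal$ is the smallest localizing subcategory of $\Acal$ containing the bounded chains.
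\end{prop}

\begin{proof}
The functor $S_b\iota_b$ is continuous, so $S_b\iota_b(\Ncal)\subseteq\Ccal$ by Lemma~\ref{lem:kernel}. Let $E\in\Acal_{\leq b}$. Applying $S_b$ to the triangle of Lemma~\ref{lem:recollement}, we find that
\[S_bE\in\Ccal\iff S_bQ_lQE\in\Ccal.\]
In particular, whether $S_bE$ belongs to $\Ccal$ depends only on $QE$.

Consider $E'=(QE,\ \partial E_{b-1}\otimes\Ocal_e)\in\Acal_{\leq b}$. We have $QE'=QE$. Moreover $\partial E'_b=0$, so that $S_bE'\cong S_{b-1}QE$. Therefore
\[S_bE\in\Ccal\iff S_bE'\in\Ccal\iff S_{b-1}QE\in\Ccal.\]
If $E$ is bounded, finitely many applications of $Q$ turn it into the zero chain. It follows that $S_bE\in\Ccal$ for every bounded $E\in\Acal_{\leq b}$.

Finally, let $F\in\Acal$ be bounded, choose $b$ such that $F_n=0$ for all $n>b$, and let $E$ be the restriction of $F$ to $\Acal_{\leq b}$. Then $\partial E_b\cong\gamma F_{b+1}=0$, and so $F\cong S_bE\in\Ccal$. The last claim holds because the chains $C_{j,b}$ are bounded.
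\end{proof}

\begin{thm}\label{thm:C}
The category $\Ccal$ is a compactly generated $G$-subcategory of $\Acal$. Its compact objects are precisely the bounded perfect chains.
\end{thm}

\begin{proof}
The chains $C_{j,b}$ are bounded and perfect. By Lemma~\ref{lem:compact}, they form a set of compact generators of $\Ccal$. Bounded perfect chains form a thick subcategory of $\Acal$, so every compact object of $\Ccal$ is of this kind. Conversely, a bounded perfect chain lies in $\Ccal$ by Proposition~\ref{prop:bounded}, and it is compact by Lemma~\ref{lem:compact}.

Let $M\in\QC(G)$. Since the component functors are $G$-functors, we have $(M\star E)_n\cong M\star E_n$. Hence the chains $M\star C_{j,b}$ are bounded, and they lie in $\Ccal$ by Proposition~\ref{prop:bounded}. As $M\star-$ is continuous, it preserves $\Ccal$.
\end{proof}

\begin{ex}
Let $G=\GL_1$, so that $Y=\Pbb^1$ and $Z=\{0,\infty\}$. The localizing subcategory of $\Bcal$ generated by the skyscraper sheaves at the closed points of $\Gm$ is preserved by every translation, and none of its non-zero compact objects is equivariant. It is not a $G$-subcategory, however. Indeed, $\Ocal_G\star\Ocal_e$ is the direct image of the structure sheaf of $\Gm$, which is not torsion. That sheaf is the union of the line bundles $\Ocal(nZ)$, which do not vanish along $Z$. Chains remove this difficulty: a line bundle may occur as a component, provided that its restriction to $Z$ is matched by a skyscraper sheaf in the next position.
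\end{ex}

\section{The categories of invariants}

We now compute the compact objects of $\Ccal^G$, and then transfer the result to strong actions.

\subsection{Weak invariants}

\begin{prop}\label{prop:top}
In Setting~\ref{setting}, let $X\in\Ccal^G$ be such that $\oblv X$ is compact in $\Ccal$. Then $X=0$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:C}, the chain $E=\oblv X$ is bounded and perfect. Suppose that $E\neq0$, and let $b$ be the largest integer with $E_b\neq0$. Then $\partial E_b\cong\gamma E_{b+1}=0$. The $b$-th component is a $G$-functor, so $E_b$ underlies an object of $\Bcal^G$. Lemma~\ref{lem:support} gives $E_b=0$, a contradiction. Hence $E=0$, and $X=0$ by Lemma~\ref{lem:oblv}(i).
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be an affine group scheme of finite type over a field. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $G$ is finite;
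\item $\Tcal^G$ is compactly generated for every compactly generated $G$-category $\Tcal$;
\item $\Tcal^G$ has a non-zero compact object for every non-zero compactly generated $G$-category $\Tcal$.
\end{enumerate}
If $\dim G>0$, then the category $\Ccal$ of Definition~\ref{dfn:C} is a compactly generated $G$-category with $\Ccal^G\neq0$ and $(\Ccal^G)^c=0$.
\end{thm}

\begin{proof}
The implications (i)$\Rightarrow$(ii) and (ii)$\Rightarrow$(iii) follow from parts (iii) and (ii) of Lemma~\ref{lem:oblv}, respectively.

Assume that $\dim G>0$. By Theorem~\ref{thm:C}, $\Ccal$ is a compactly generated $G$-category, and it is non-zero since $C_{1,0}\neq0$. So $\Ccal^G\neq0$ by Lemma~\ref{lem:oblv}(ii). If $X\in\Ccal^G$ is compact, then $\oblv X$ is compact by Lemma~\ref{lem:oblv}(i), and $X=0$ by Proposition~\ref{prop:top}. This proves the last claim, and with it (iii)$\Rightarrow$(i).
\end{proof}

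\begin{rmk}
In geometric terms, $\Ccal$ defines a quasi-coherent sheaf of categories on $BG$. Its sections over the cover $\Spec k\to BG$ are compactly generated, while its global sections are not. So compact generation of sheaves of categories is not smooth-local on algebraic stacks. It already fails on $B\Gm$, which is smooth, has affine diagonal, and has cohomological dimension zero.
\end{rmk}

\subsection{Strong invariants}

In this subsection $k$ has characteristic zero. Restriction along $\ind$, from strong $G$-categories to $G$-categories, has a right adjoint
\[\Tcal\mapsto\Tcal^\sharp=\Fun_G(\Dmod(G),\Tcal).\]
Here $\Dmod(G)$ acts on $\Tcal^\sharp$ through right multiplication on the source.

\begin{lemma}\label{lem:coinduction}
The strong invariants of $\Tcal^\sharp$ are equivalent to $\Tcal^G$. If $\Tcal$ is compactly generated, then so is $\Tcal^\sharp$.
\end{lemma}

\begin{proof}
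By adjunction, $\Fun_{\Dmod(G)}(\Vect,\Tcal^\sharp)\cong\Fun_G(\Vect,\Tcal)=\Tcal^G$.

Consider the continuous functor $\ind^\vee\colon\Tcal^\sharp\to\Fun_G(\QC(G),\Tcal)=\Tcal$. The right adjoint of $\ind$ is conservative, so the image of $\ind$ generates $\Dmod(G)$. Hence $\ind^\vee$ is conservative. That right adjoint is also a $G$-functor, so $\ind^\vee$ has a left adjoint by \S\ref{sec:weak}. We conclude by Lemma~\ref{lem:adjoint}.
\end{proof}

\begin{thm}\label{thm:strong}
Let $G$ be an affine algebraic group over a field of characteristic zero. The strong invariants of every compactly generated strong $G$-category are compactly generated if and only if $G$ is finite. If $\dim G>0$, then $\Ccal^\sharp$ is compactly generated, and its strong invariants are non-zero and have no non-zero compact object.
\end{thm}

\begin{proof}
For finite $G$, strong and weak actions agree by \S\ref{sec:strong}, and Theorem~\ref{thm:main} applies. For $\dim G>0$, combine Theorem~\ref{thm:main} with Lemma~\ref{lem:coinduction}.
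\end{proof}

\section{Actions on proper dg algebras}

Up to reindexing of chains, $\Ccal$ has only finitely many generators. In this last section we sum the components of each chain, which identifies the reindexed generators with one another and produces a category with a single generator. There is then no top component to consider, and we use the top weight for a torus instead.

\subsection{Loops}

We remain in Setting~\ref{setting}.

\begin{dfn}
A \newterm{loop} is an object $E\in\Bcal$ together with an isomorphism $\varphi\colon\partial E\toeq\gamma E$. The $G$-category $\Lcal$ of loops is the equalizer of the $G$-functors $\partial,\gamma\colon\Bcal\to\Vect$. A loop is \newterm{perfect} if $E$ is perfect.
\end{dfn}

Morphisms of loops are computed by
\begin{equation}\label{eq:loophom}
\RHom_\Lcal\bigl((E,\varphi),(F,\psi)\bigr)=
\fib\bigl(\RHom(E,F)\to\RHom(\partial E,\gamma F)\bigr).
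\end{equation}
The category $\Acal$ is the equalizer of the two $G$-functors $\prod_\Zbb\Bcal\to\prod_\Zbb\Vect$ sending $(E_n)$ to $(\partial E_n)$ and to $(\gamma E_{n+1})$. Both $\partial$ and $\gamma$ commute with coproducts, so we obtain a $G$-functor
\[
\Sigma\colon\Acal\to\Lcal,\qquad
\Sigma E=\Bigl(\bigoplus_nE_n,\ \bigoplus_n\varphi_n\Bigr).
\]
Put $P=\bigoplus_{j=1}^d\Sigma C_{j,0}$, and let $\Dcal$ be the localizing subcategory of $\Lcal$ generated by $P$.

\begin{prop}\label{prop:loops}
The category $\Dcal$ is a non-zero $G$-subcategory of $\Lcal$, and its compact objects are perfect loops. There is an equivalence $\Dcal\cong\D(A)$, where the dg algebra $A=\RHom_\Lcal(P,P)$ has finite-dimensional total cohomology.
\end{prop}

\begin{proof}
The loop $P$ is non-zero and perfect. By \eqref{eq:loophom}, it is compact in $\Lcal$, and $A$ has finite-dimensional total cohomology. So $P$ is a compact generator of $\Dcal$, and $\Dcal\cong\D(A)$ by derived Morita theory \cite[\S7.1.2]{HA}. Perfect loops form a thick subcategory containing $P$, hence containing $\Dcal^c$.

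We have $\Sigma C_{j,b}\cong\Sigma C_{j,0}$ for all $b$. Since $\Sigma$ is continuous, this gives $\Sigma(\Ccal)\subseteq\Dcal$. For $M\in\QC(G)$, Theorem~\ref{thm:C} then shows that
\[M\star P\cong\bigoplus_{j=1}^d\Sigma(M\star C_{j,0})\in\Dcal.\]
Therefore $\Dcal$ is stable under $M\star-$.
\end{proof}

\subsection{Weight estimates}

In this subsection we extend scalars to $\bar k$. For a complex $V$ of representations of $\Gm$, let $\wt(V)$ be the supremum of the weights occurring in its cohomology, with $\wt(0)=-\infty$. Let $\Gm$ act linearly on a projective space $\Pbb$. For an equivariant perfect complex $E$ on $\Pbb$, put
\[\fwt(E)=\sup\{\wt(E|_y)\mid y\in\Pbb(\bar k)\text{ is a fixed point}\},\]
where $E|_y$ is the derived fibre.

\begin{lemma}\label{lem:weights}
For every equivariant perfect complex $E$ on $\Pbb$, we have $\wt(\RG(\Pbb,E))\leq\fwt(E)$.
\end{lemma}

\begin{proof}
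We argue by induction on $r=\dim\Pbb$, the case $r=0$ being clear. Choose homogeneous coordinates $x_0,\dots,x_r$ which are weight vectors, with $x_0$ of maximal weight. Let $H$ be the hyperplane $x_0=0$, and let $U$ be its complement.

The ring $R=\bar k[x_1/x_0,\dots,x_r/x_0]$ is generated in weights $\leq0$. Its quotient $R_0$ by the variables of negative weight is the coordinate ring of the fixed locus in $U$. Suppose that the perfect graded $R$-complex $M=\RG(U,E)$ is non-zero. Its cohomology is finitely generated, so $a=\wt(M)$ is finite. Computing $M\otimes_RR_0$ by the Koszul complex on the variables of negative weight, we see that its part of weight $a$ is isomorphic to $M_a$. Indeed, all the other terms involve parts of $M$ of weight greater than $a$. This is a non-zero perfect complex over $R_0$, so it has a non-zero fibre at some closed point. Hence $\wt(\RG(U,E))\leq\fwt(E)$.

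We have $\RG(U,E)=\varinjlim_n\RG(\Pbb,E(nH))$. So the cone of $\RG(\Pbb,E)\to\RG(U,E)$ is a directed colimit of finite extensions of the complexes
\[\RG\bigl(H,\ E|_H\otimes N^{\otimes n}\bigr),\qquad n\geq1,\]
where $N=\Ocal(H)|_H$. At a fixed point $y\in H$ with $x_t(y)\neq0$, the fibre of $N$ is generated by $x_t/x_0$, which has weight $\leq0$. Thus $\fwt(E|_H\otimes N^{\otimes n})\leq\fwt(E)$. By induction, the cone has weights at most $\fwt(E)$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:estimate}
In Setting~\ref{setting}, let $\lambda\colon\Gm\to G_{\bar k}$ be a non-trivial homomorphism. There is an integer $c$, independent of $W$, such that
\[\wt(\gamma E)\leq\wt(\partial_0E)+c\]
for every perfect complex $E$ on $Y_{\bar k}$ which is equivariant for $\Gm$ acting through $\lambda$.
\end{lemma}

\begin{proof}
Let $c$ be the maximum of the integers $\fwt(\Omega^j_Y(j))$ for $0\leq j\leq d$, and put $F=i_*i^*E$. Beilinson's resolution of the diagonal \cite{Bei} has terms $\Ocal(-j)\boxtimes\Omega^j_Y(j)$, and it is equivariant. It expresses $F$ as a finite extension of the objects
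\[\RG(Y,F(-j))\otimes\Omega_Y^j(j)[j],\qquad 0\leq j\leq d.\]
The complexes $\RG(Y,F(-j))$ are the summands of $\partial_0E$. Therefore $\fwt(F)\leq\wt(\partial_0E)+c$.

Since $\lambda$ is non-trivial, it has no fixed point on $\GL_m$, so every fixed point $y$ lies in $Z$. The complex $F$ is the cone of $E(-Z)\to E$, and this map vanishes on the fibre at $y$. Hence $E|_y$ is a direct summand of $F|_y$, and $\fwt(E)\leq\fwt(F)$. We conclude by Lemma~\ref{lem:weights}.
\end{proof}

\subsection{The invariants of the category of loops}

\begin{thm}\label{thm:proper}
Let $G$ be an affine group scheme of finite type over a field $k$, and assume that $G_{\bar k}$ contains a copy of $\Gm$. There are a dg algebra $A$ with finite-dimensional total cohomology and an action of $G$ on $\D(A)$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item no non-zero perfect $A$-module underlies an object of $\D(A)^G$;
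\item $\D(A)^G$ is non-zero and has no non-zero compact object.
\end{enumerate}
\end{thm}

\begin{proof}
Choose an embedding $G\subseteq\GL_m$ and a non-trivial homomorphism $\lambda\colon\Gm\to G_{\bar k}$. Let $c$ be as in Lemma~\ref{lem:estimate}. Either the standard representation of $\GL_m$ or its dual has a positive weight for $\lambda$. Taking a tensor power, we obtain a representation $W$ of $G$ with $\wt(W)>c$. We use this $W$ in Setting~\ref{setting}, and take $\Dcal\cong\D(A)$ as in Proposition~\ref{prop:loops}.

Let $X\in\Dcal^G$ be such that $\oblv X$ is compact. Its image in $\Lcal^G$ consists of an object $E\in\Bcal^G$ and an isomorphism $\partial E\cong\gamma E$ in $\Vect^G$. By Proposition~\ref{prop:loops}, the underlying complex of $E$ is perfect.

Suppose that $E\neq0$. Then $\partial_0E\neq0$ by Lemma~\ref{lem:support}. Since $\partial_0E$ has finite-dimensional total cohomology, $\wt(\partial_0E)$ is finite. Extending scalars to $\bar k$ and restricting along $\lambda$, Lemma~\ref{lem:estimate} gives
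\[
\wt(\gamma E)\leq\wt(\partial_0E)+c<\wt(\partial_0E)+\wt(W)=\wt(\partial E).
\]
This contradicts $\partial E\cong\gamma E$. Hence $E=0$, and so $X=0$. This proves (i), and (ii) follows from it by Lemma~\ref{lem:oblv}.
\end{proof}

An additional $\Zbb$-grading on the morphism complexes of a small dg category induces an action of $\Gm$ on its derived category. Not every action arises in this way.

\begin{cor}
Over any field, there are a proper dg algebra $A$ and an action of $\Gm$ on $\D(A)$ which is not equivalent to the action induced by a grading on any small dg category.
\end{cor}

\begin{proof}
For an action induced by a grading, the representable modules are compact generators. They are also graded, and so they underlie equivariant objects. This is excluded by Theorem~\ref{thm:proper}(i).
\end{proof}

\begin{rmk}\label{rmk:open}
Suppose that $\dim G>0$ and that $G_{\bar k}$ contains no copy of $\Gm$, so that it contains a copy of $\Ga$. In positive characteristic, the trivial action on $\D(k)$ has invariants which are not compactly generated \cite[Theorem~1.1]{HNR}. In characteristic zero, Theorem~\ref{thm:main} gives an example with countably many compact generators, but we do not know whether there is one with a single generator. We also do not know whether the dg algebra in Theorem~\ref{thm:proper} can be chosen to be smooth as well as proper.
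\end{rmk}

\end{document}
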